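# Cutoff for graphs with an added random matching: sharp thresholds and the Gaussian profile

Claude

*Autonomous unpublished manuscript*

## Abstract

Hermon, Sly and Sousi proved that adding a random perfect matching to a bounded degree graph, whose components have at least three vertices, produces cutoff for simple random walk. We prove this for maximal degree $o(\log n/\log\log n)$, which is optimal. For bounded degree we show that the cutoff profile is Gaussian, uniformly in the starting vertex. We also allow the matching to have a small weight $\varepsilon$, and prove the conjecture of Baran, Hermon, Šarković and Sousi that $\varepsilon\gg1/\log n$ gives cutoff for all connected graphs of bounded degree.

## 1. Introduction

Let $G=G_n$ be a simple graph on a set $V$ of even size $n\to\infty$, with maximal degree $\Delta=\Delta_n$. Let $\varepsilon=\varepsilon_n\in(0,1]$, and let $\eta$ be a uniform perfect matching of $V$. We view $\eta$ as an involution and as a permutation matrix. The network $G^*$ consists of the edges of $G$, with conductance $1/\varepsilon$, and the edges of $\eta$, with conductance $1$. Parallel edges are kept.

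Let $P$ be the transition matrix of the discrete time, non-lazy walk $X$ on $G^*$. For $\varepsilon=1$ this is simple random walk. Put
$$m_x=1+\frac{\deg_G x}{\varepsilon},\qquad \bar m=\frac1n\sum_xm_x,\qquad \pi(x)=\frac{m_x}{n\bar m},\qquad d_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV}.$$
Real times are rounded down. We assume throughout that

> every component of $G$ has at least $\max\{3,\varepsilon^{-1/2}\}$ vertices.

For $\varepsilon=1$ this is the assumption of [HSS]. For connected $G$ it follows, for large $n$, from the other hypotheses below.

### Previous results

For $\varepsilon=1$ and bounded $\Delta$, Hermon, Sly and Sousi [HSS] proved cutoff at a time of order $\log n$, with window $O(\sqrt{\log n})$. They remark that, for the lazy or continuous time walk, their proof allows $\Delta=O((\log n)^c)$ for some small $c$. They also give examples without cutoff in which $\Delta\asymp\log n/\log\log n$. Dubail [D] extended the theorem to the superposition of two networks, again with bounded degrees and an $O(\sqrt{\log n})$ window.

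Baran, Hermon, Šarković and Sousi [BHŠS] treated $\varepsilon\to0$ for connected graphs of bounded degree. They proved cutoff in three cases:

- for all such graphs, if $\varepsilon\gg\log\log n/\log n$;
- for graphs with linear entropy growth, if $\varepsilon\gg1/\log n$;
- for graphs with polynomial volume growth, if $\varepsilon=n^{-o(1)}$.

They conjectured that $\varepsilon\gg1/\log n$ always suffices, and showed that $\varepsilon\asymp1/\log n$ does not.

None of these results determines the cutoff profile. A Gaussian profile is known for random regular graphs [LS] and for non-backtracking walks on the configuration model [BS]. For random lifts, where both the speed and the environment fluctuate as they do here, it was conjectured in [CK].

### New results

Let $L$ be the Laplacian of $G$ with conductances $1/\varepsilon$. Let $\operatorname{vol}(r)$ be the largest size of a ball of radius $r$ in $G$. Put
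$$D=\lceil\max_xm_x\rceil,\qquad R=(I+L)^{-1},\qquad H=-\frac1n\sum_{x,y}R(x,y)\log R(x,y).$$

**Theorem 1.** Assume one of the following.

- **(A)** $\Delta\log\Delta=o(\varepsilon\log n)$.
- **(B)** $\Delta=O(\min_x\deg_Gx)$ and $D\operatorname{vol}(D)=n^{o(1)}$.

Then there are deterministic times $t_n\asymp\bar m\log n/H$ such that, for every $\delta\in(0,1)$,
$$\min_xd_x((1-\delta)t_n)\to1,\qquad \max_xd_x((1+\delta)t_n)\to0\qquad\text{in probability.}$$

With $\varepsilon=1$, case (A) gives cutoff whenever $\Delta=o(\log n/\log\log n)$. With $\Delta$ bounded, it proves the conjecture of [BHŠS]. Case (B) contains their cutoff theorem for polynomial growth.

**Theorem 2.** Suppose that $\Delta/\varepsilon$ is bounded, as in [HSS]. There are deterministic $t_n\asymp\log n$ and $\sigma_n\asymp\sqrt{\log n}$ such that
$$\max_{x\in V}\ \sup_{t\ge0}\ \Big|d_x(t)-\Phi\Big(\frac{t_n-t}{\sigma_n}\Big)\Big|\to0\qquad\text{in probability,}$$
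where $\Phi$ is the standard normal distribution function.

Section 6 gives a variant of the example of [HSS], showing that the degree bound cannot be relaxed to $a\log n/\log\log n$ for any $a>0$.

### Method and conventions

We observe the walk when it crosses the matching, and lift it to a cover of $G^*$, a quenched version of the quasi tree of [HSS]. We measure its progress by the Green metric (see [BHM], and [BL] for the use of Green functions of covers in proving cutoff). The fluctuations of this metric are controlled by the spectral gap of the finite graph. A collision estimate transfers the result back to $G^*$. Its loss is polynomial in the number of crossings and independent of $D$, which allows us to reach the thresholds.

We write $\mathbb P,\mathbb E$ for the matching, and $\mathbf P_x,\mathbf E_x$ for the walk given $\eta$. The uniform law on $V$ is $u$, and $\mathbf P=\mathbf P_u$. For random variables, $\|\cdot\|_p$ and the standard deviation $\operatorname{sd}$ refer to $\mathbf P$. For functions on vertices, $\|\cdot\|$ is the $\ell^2$ norm for counting measure. Constants $c,C>0$ do not depend on $n$ or $\eta$. "Whp" means with $\mathbb P$-probability $1-o(1)$.

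## 2. Preliminaries

### 2.1 The crossing chain

A *crossing* is a step along a matching edge. The $k$th crossing ends at time $T_k$ and goes from $Z_k$ to $Y_k=\eta(Z_k)$. Put $T_0=0$ and $Y_0=X_0$.

Conditioning on the first step gives $\mathbf P_x(Z_1=z)=R(x,z)$. So $R$ is symmetric and stochastic, and $(Y_k)$ has the doubly stochastic kernel $Q=R\eta$. Under $\mathbf P$ the pieces of path between crossings form a stationary sequence, which we extend to negative indices. By symmetry of $R$, given $(Y_j)_{j\ge k}$, the sequence $Z_k,Z_{k-1},\dots$ is again a $Q$-chain. We call it the *backward chain*.

We have
$$\max_xR(z,x)=R(z,z)\le\min\{2/3,\ 2/\deg_Gz,\ 2\sqrt\varepsilon\}.\tag{1}$$
The equality follows from symmetry and the strong Markov property. Also, $R(z,z)$ is the effective resistance from $z$ to an extra vertex joined to each vertex of $G$ by a unit conductance. Paths of length one and two bound it by $(1+\deg_Gz/2)^{-1}$. Spreading a unit flow equally over a tree with $k=\lceil\varepsilon^{-1/2}\rceil$ vertices containing $z$ bounds it by $(k-1)\varepsilon+1/k$.

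We also have
$$\mathbf ET_1=\bar m,\qquad \mathbf ET_1^2\le2D\bar m,\qquad H\le\bar m\log(\Delta+1).\tag{2}$$
Indeed, $\mathbf E_xT_1=\sum_zR(x,z)m_z\le D$, and $\mathbf ET_1^2\le2\sum_{j\ge0}\mathbf E(T_1-j)_+\le2D\,\mathbf ET_1$. Given $X_0$, the possible paths up to $T_1$ form a prefix-free code on at most $\Delta+1$ letters. This gives the entropy bound.

### 2.2 The cover

Start with a labelled copy of the component of $X_0$ in $G$. Whenever a vertex with label $z$ has no matching edge, join it to the vertex labelled $\eta(z)$ in a fresh copy of the component of $\eta(z)$. Repeating this gives an infinite network $\tilde G$. Its matching edges are called *bridges*, and they join the copies in a tree.

Seen from a vertex, $\tilde G$ depends only on $\eta$ and the label of that vertex. The walk lifts to $\tilde G$, and tildes denote lifted objects. The two sides of a bridge are called *cones*. The endpoint of the bridge in a cone is its *entrance*.

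**Lemma 3.** For every $\eta$, the resistance from the entrance of a cone to infinity inside the cone is at most $5$. Hence a walk started there never leaves the cone with probability at least $1/6$.

*Proof.* Choose a tree with three vertices containing the entrance, inside its copy. Send half of a unit flow to each of the other two vertices and through their bridges. Repeat in the new copies. The energy is at most $\sum_{j\ge0}2^j4^{-j}(2+\frac12)=5$. The bridge out of the cone has conductance $1$, so the escape probability is at least $\frac15/(1+\frac15)$. ∎

Electrical bounds on escape probabilities were also used in [D].

### 2.3 Spectral estimates

Define
$$\mathcal E_G^\pm(f)=\frac1\varepsilon\sum_{xy\in E(G)}(f(x)\pm f(y))^2,\qquad \mathcal E_\eta^\pm(f)=\langle f,(I\pm\eta)f\rangle.$$
We use one result from [HSS] (Theorem 6.1 in the arXiv version): *if a graph has bounded degree and all its components have at least three vertices, then, after adding a uniform perfect matching, its simple random walk has spectral gap bounded below whp.*

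**Lemma 4.** There are $c>0$ and $\theta\in(0,1)$ with the following properties.

(a) Whp, for all $f$ and both signs,
$$\mathcal E_G^-(f)+\mathcal E_\eta^-(f)\ge c\|f-u(f)\|^2,\qquad \mathcal E_G^\pm(f)+\mathcal E_\eta^+(f)\ge c\|f\|^2.\tag{3}$$
Call such an $\eta$ *expanding*. For expanding $\eta$, we have $\|Q^kf\|\le\theta^{k-1}\|f\|$ whenever $u(f)=0$.

(b) For every $\eta$, $\|\tilde Q^k\|\le\theta^{k-1}$ on $\ell^2(\tilde G)$.

*Proof.* Let $\mathcal F$ be an edge-minimal spanning subgraph of $G$ whose components have at least three vertices. It is a forest, and deleting any edge cuts off at most two vertices. Root each tree at a centroid, so that every branch at the root has at most two vertices. Write $o_x$ for the root of the tree containing $x$. Then
$$\sum_x(f(x)-f(o_x))^2\le3\sum_{xy\in\mathcal F}(f(x)-f(y))^2.\tag{4}$$
Partition each tree arbitrarily into *blocks* of sizes $3$, $4$ or $5$. Let $G'$ be the union of the cliques on the blocks, with unit conductances. By (4), $\mathcal E^-_{G'}\le15\mathcal E_G^-$. The quoted result, applied to $G'$, gives the first inequality in (3).

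For the second we adapt a counting argument of [HSS]. Put $s(x)=1$ in the case of $\mathcal E_G^-$, and $s(x)=(-1)^{\operatorname{dist}_{\mathcal F}(x,o_x)}$ in the case of $\mathcal E_G^+$. Suppose that $\|f\|^2=n$ and the left side is at most $\alpha^2n$. The first inequality, applied to $|f|$, gives $\||f|-1\|\le C\alpha\sqrt n$.

By (4) applied to $sf$, the $\pm1$-valued function $h(x)=s(x)\operatorname{sign}f(o_x)$ then satisfies $\|f-h\|\le C\alpha\sqrt n$. So $h$ is constant on at most $\beta n$ matching edges, where $\beta=C\alpha^2$. There are at most $2^{n/3}$ possible functions $h$. For a fixed $h$ with $k$ plus signs, this event requires $|k-n/2|\le\beta n$ and has probability at most
$$2^{n/2}\sum_{j\le\beta n}\binom{n/2}{j}\Big/\binom nk\le2^{-2n/5},$$
provided $\alpha$ is a small constant and $n$ is large. A union bound proves (3).

If $u(f)=0$, then (3) gives $(1+c)|\langle f,\eta f\rangle|\le\langle f,(I+L)f\rangle$. So $R^{1/2}\eta R^{1/2}$ has norm at most $1/(1+c)$ on such functions. Part (a) follows from $Q^k=R^{1/2}(R^{1/2}\eta R^{1/2})^{k-1}R^{1/2}\eta$.

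For (b), lift the cliques of $G'$ to the cover. Suppose that a finite set $A$ contains $p$ whole blocks and meets $q$ others. Its boundary contains at least $q$ clique edges. The blocks and bridges form a forest, so the boundary also contains at least $3p+q-2(p+q)=p-q$ bridges. Thus it has at least $\max(p,q)\ge|A|/10$ edges.

Cheeger's inequality and the comparison above give $\tilde{\mathcal E}^-_G(f)+\tilde{\mathcal E}^-_\eta(f)\ge c\|f\|^2$. Applying this to $|f|$ gives the same bound with $\tilde{\mathcal E}^+_\eta$. Conclude as in (a). ∎

For expanding $\eta$, let $A$ depend on the path up to $T_j$, and let $B$ depend on the path from $T_{j+q}$ on. The Markov property gives
$$|\operatorname{Cov}(A,B)|\le\theta^{q-1}\operatorname{sd}(A)\operatorname{sd}(B).\tag{5}$$

The next lemma converts mixing at a stopping time into mixing at a fixed time, in the spirit of [BHP, BHŠS]. It applies even when $u$ and $\pi$ are nearly singular.

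**Lemma 5.** If $\eta$ is expanding, $|f|\le1$, $\pi(f)=0$ and $s\ge1$, then $u(\sup_{t\ge s}|P^tf|)\le C\sqrt{D/s}$.

*Proof.* If $\pi(g)=0$, then $u(g)^2\le\pi((g-u(g))^2)\le(D/\bar m)\operatorname{Var}_ug$. Hence (3) gives $u(g^2)\le CD\langle g,(I\pm P)g\rangle_\pi$ for both signs. Splitting $g$ according to the sign of the eigenvalues of $P$, we get
$$u(g^2)\le CD\langle g,(I-P^2)g\rangle_\pi.$$
For $g_t=P^t(I-P^2)f$ this yields
$$u(g_t^2)\le CD\max_{|\lambda|\le1}(1-\lambda^2)^3\lambda^{2t}\le CDt^{-3}.$$
By (3), $P^tf\to0$. So $\sup_{t\ge s}|P^tf|\le\sum_{t\ge s}|g_t|$, and the claim follows by summation. ∎

### 2.4 Two estimates for random matchings

Given $\eta$, run two independent walks from a common uniform vertex, for $k$ crossings each. Lift them from the same vertex of the cover. A *collision* occurs if two distinct vertices among all the $\tilde Y_i,\tilde Z_i,\tilde Y'_i,\tilde Z'_i$ have the same label. Let $\operatorname{col}_\eta(k)$ be its probability.

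**Lemma 6.** $\mathbb E\operatorname{col}_\eta(k)\le(2k+1)^4/n$.

*Proof.* Independently for $j=0,\dots,2k$, sample a uniform vertex $a_j$ and two conditionally independent $k$-step $R$-chains from $a_j$. Let $A_j$ be the set of their states. Each state is uniform, so the sets $A_j$ are pairwise disjoint except with probability at most $(2k+1)^4/n$.

Generate the two crossing chains from $a_0$, one after the other, exposing $\eta$ only as needed. Number the copies in order of discovery. When an unexposed edge is crossed, propose the next unused $a_j$ as its other endpoint. This is the first attempt of rejection sampling from the available vertices.

Both walks first enter a given copy at the same vertex, and a walk can re-enter a copy only where it last left. So each walk can read its successive exit vertices in copy $j$ from its own $R$-chain started at $a_j$.

Follow these rules until a label drawn for one copy equals a label drawn for another. If that happens, finish with fresh randomness. This produces the correct joint law. If the sets $A_j$ are disjoint, the rules are followed throughout and there is no collision. ∎

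**Lemma 7.** Let $f$ be a function of a uniform perfect matching. Suppose that for each $\eta$ there are numbers $\iota_v(\eta)\ge0$ with $\sum_v\iota_v(\eta)^2\le\beta$ and
$$|f(\eta)-f(\eta')|\le\sum_{v:\,\eta(v)\ne\eta'(v)}\iota_v(\eta)\qquad\text{for all }\eta'.$$
Then $\mathbb P(|f-\mathbb Ef|>a)\le Ce^{-ca^2/\beta}$.

*Proof.* Talagrand's inequality [T, Theorem 5.1] states that a uniform permutation $\sigma$ satisfies $\mathbb P(A)\,\mathbb Ee^{d(\sigma,A)^2/16}\le1$, where
$$d(\sigma,A)=\sup_{\|\alpha\|\le1}\ \inf_{\sigma'\in A}\ \sum_{i:\,\sigma(i)\ne\sigma'(i)}|\alpha_i|.$$
Represent $\eta$ by the pairs $\{\sigma(2i-1),\sigma(2i)\}$. Give both positions of the $i$th pair the weight $\iota_{\sigma(2i-1)}+\iota_{\sigma(2i)}$. The squared weights sum to at most $4\beta$. Taking $A$ to be a sublevel set gives
$$\mathbb P(f\le b)\,\mathbb P(f\ge b+a)\le e^{-a^2/(64\beta)}.$$
This gives the bound around a median, and hence around the mean. ∎

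## 3. The Green distance

On $\tilde G$, let $g(v,v')=\sum_t\tilde P^t(v,v')/m_{v'}$ be the symmetric Green function. The probability of ever hitting $v'$ from $v$ is $F(v,v')=g(v,v')/g(v',v')$. Define
$$\rho(v,v')=-\tfrac12\log\big(F(v,v')F(v',v)\big).$$
By the strong Markov property, $\rho$ is a metric, and $\rho(v,v'')=\rho(v,v')+\rho(v',v'')$ if every path from $v$ to $v''$ passes through $v'$. Every edge has length at most $\log D$. By Lemma 3, every bridge has length at least $\log(6/5)$, and $1/D\le g(v,v)\le5$.

Put $M=\lceil D\log n\rceil$. For $0\le a\le\log n$ we have
$$F(v,v')\le\sqrt{5D}\,e^{-\rho(v,v')},\qquad |\{v':\rho(v,v')\le a\}|\le CMe^a.\tag{6}$$
The first bound is immediate. For the second, each $v'$ in the ball satisfies
$$\sum_{k\ge1}\mathbf P_v(\tilde Z_k=v')=g(v,v')\ge e^{-a}/D.$$
By Lemma 4(b), the first $C(a+\log D)$ terms sum to at least $e^{-a}/(2D)$. Now sum over $v'$.

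Define
$$J_{i,j}=\rho(\tilde Y_i,\tilde Y_j),\qquad \xi_i=J_{i-1,i}=\rho(\tilde Y_{i-1},\tilde Z_i)+\rho(\tilde Z_i,\tilde Y_i),\qquad \Lambda=\log(D\operatorname{vol}(D)).$$
For fixed $\eta$, the variable $J_{i,j}$ is a function of the path $Y_i,\dots,Y_j$ in the finite graph.

**Lemma 8.** For every $\eta$, we have $\mathbf E\xi_1\asymp H$, $\ \mathbf E\xi_1^2\le C\Lambda H$ and $c\le H\le C\Lambda$.

*Proof.* Within a copy, $F\ge R$. Across a bridge from a vertex labelled $z$, $F\ge R(z,z)=\max_xR(z,x)$. Hence $\mathbf E\xi_1\le2H$.

The expected number of exits from the initial copy is at most $6$. So the values $F(\tilde Y_0,v)$, over the possible values $v$ of $\tilde Y_1$, sum to at most $6$. Jensen's inequality gives
$$2\mathbf E\xi_1\ge-\mathbf E\log F(\tilde Y_0,\tilde Y_1)\ge H-\log6.$$
Since also $\xi_1\ge\log(6/5)$, we get $\mathbf E\xi_1\asymp H\ge c$.

For the second moment, let $\mathcal W$ be the stationary continuous time chain on $V$ with generator $-L$. Let $\tau$ be an independent exponential variable of mean $1$. Then $(\mathcal W_0,\mathcal W_\tau)$ has the law of $(Y_0,Z_1)$. Measure $\rho$ between labels by lifting them to one copy, and put
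$$\zeta=\rho(\mathcal W_0,\mathcal W_\tau),\qquad a(t)=\mathbf E\rho(\mathcal W_0,\mathcal W_t)^2.$$
Stationarity and the triangle inequality give $a(kt)\le k^2a(t)$ for integers $k\ge1$. Therefore
$$\mathbf E\zeta^2\le\sum_{k\ge1}e^{1-k}\int_0^ka(t)\,dt\le C\int_0^1a(t)\,dt\le C\,\mathbf E[\zeta^2;\tau\le1].$$

The number of jumps by time $1$ is dominated by a Poisson variable of mean $D$, and each jump has length at most $\log D$. So paths with more than $2D$ jumps contribute $O(1)$ to the last expectation. Otherwise, given $\mathcal W_0$, there are at most $\operatorname{vol}(2D)\le e^{2\Lambda}$ possible endpoints. Recall that $\zeta\le-\log R(\mathcal W_0,\mathcal W_\tau)$. Endpoints with $R<e^{-4\Lambda}$ contribute $O(1)$, because $R\log^2R\le C\sqrt R$. The remaining endpoints contribute at most $4\Lambda\mathbf E\zeta$.

The bridge term of $\xi_1$ is at most $\log D\le\Lambda$. Thus $\mathbf E\xi_1^2\le C\Lambda\mathbf E\xi_1$, which also gives $\mathbf E\xi_1\le C\Lambda$. ∎

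**Lemma 9.** For every $\eta$, all $i<j<k$ and $p\in\{1,2\}$,
$$\|J_{i,j}+J_{j,k}-J_{i,k}\|_p\le C\|\xi_1\|_p.\tag{7}$$
Moreover, there is $\ell=\ell(\eta)\asymp H$ such that $|\mathbf EJ_{0,k}-k\ell|\le C\ell$ for all $k$.

*Proof.* Fix a vertex $v$ of the cover and start a walk anywhere. Let $\tau_v$ be the index of the first crossing that enters a cone not containing $v$ and is never reversed. We claim that, uniformly in $v$ and the starting point,
$$\mathbf P(\tau_v>s)\le Ce^{-c\sqrt s}.\tag{8}$$
Split the first $q^2$ crossings into $q$ consecutive groups of $q$. A group succeeds if its first crossing enters a cone not containing $v$ and the walk stays in that cone for the rest of the group. At most one bridge out of a copy leads towards $v$. By (1) and Lemma 3, each group therefore succeeds with conditional probability at least $1/18$. By Lemma 4(b), the probability that a given group succeeds and its first crossing is later reversed is at most $C\theta^q$. So $\mathbf P(\tau_v>q^2)\le(17/18)^q+Cq\theta^q$, proving (8).

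Let $l$ be the least index in $(j,k]$ such that every path from $\tilde Y_i$ to $\tilde Y_k$ contains $\tilde Y_l$. Then $J_{i,k}=J_{i,l}+J_{l,k}$, so
$$0\le J_{i,j}+J_{j,k}-J_{i,k}\le2J_{j,l}\le2\sum_{a=j+1}^k\xi_a1_{\{l\ge a\}}.$$
Condition on $(Y_b)_{b\ge a-1}$. This fixes $\xi_a$ and the position of $v=\tilde Y_k$ relative to $\tilde Z_{a-1}$. If the backward chain from $\tilde Z_{a-1}$ has $\tau_v\le a-j-2$, then one of the crossings $j+1,\dots,a-2$ separates $\tilde Y_i$ from $\tilde Y_k$, and $l<a$. By (8), the conditional probability of $l\ge a$ is thus at most $Ce^{-c\sqrt{a-j}}$. Minkowski's inequality gives (7).

The sequence $\mathbf EJ_{0,k}$ is subadditive, and by (7) the sequence $\mathbf EJ_{0,k}-C\mathbf E\xi_1$ is superadditive. Hence $\ell=\lim_k\mathbf EJ_{0,k}/k$ satisfies
$$\ell\le\mathbf E\xi_1,\qquad 0\le\mathbf EJ_{0,k}-k\ell\le C\mathbf E\xi_1.$$
It remains to bound $\ell$ below. Call an index $a$ *cut* if the two-sided path crosses the bridge $\tilde Z_a\tilde Y_a$ only once. Additivity of $\rho$ gives
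$$J_{0,k}\ge\sum_{a=1}^k\rho(\tilde Z_a,\tilde Y_a)1_{\{a\text{ cut}\}}+\sum_{a=2}^k\rho(\tilde Y_{a-1},\tilde Z_a)1_{\{a-1,\,a\text{ cut}\}}.$$
Apply Lemma 3 to the forward and backward chains. Given $Y_a$, the first event has probability at least $1/36$. The same holds for the second event, given any distinct values of $Y_{a-1}$ and $Z_a$. If those values are equal, the corresponding distance is zero. Thus $\ell\ge\mathbf E\xi_1/36$. ∎

The next two proofs use classical dyadic and blocking arguments for mixing sequences. For related limit theorems for almost additive functionals on groups, see [MS].

**Lemma 10.** Let $\eta$ be expanding and let $s\ge1$ be an integer. Let $A_{i,j}$ be a function, depending only on $j-i$, of the path between $T_{is}$ and $T_{js}$, with $A_{i,i}=0$. Suppose that $\|A_{0,1}\|_2\le\kappa$ and $\|A_{i,j}+A_{j,k}-A_{i,k}\|_2\le\kappa$ for all $i<j<k$. Then $\operatorname{sd}(A_{0,k})\le C\kappa\sqrt k$.

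*Proof.* Clearly $\|A_{0,k}\|_2\le2k\kappa$. Put $v_j=\max_{k\le2^j}\operatorname{sd}(A_{0,k})$. Split an interval of length $k\in(2^j,2^{j+1}]$ into a part of length $2^j$, a gap of length $\min(j+1,k-2^j)$, and a possibly empty remainder. By (5),
$$v_{j+1}\le\sqrt{2(1+\theta^j)}\,v_j+(2j+4)\kappa.$$
Iterating gives $2^{-j/2}v_j\le C\kappa$. ∎

Put $\gamma^2=\Lambda/H+D/\bar m$. For expanding $\eta$, (2) and Lemmas 8–10 give
$$\|J_{0,k}/\ell-k\|_2+\|T_k/\bar m-k\|_2\le C\gamma\sqrt k,\qquad \|J_{i,j}+J_{j,k}-J_{i,k}\|_2\le C\gamma\ell.\tag{9}$$
Define
$$U_{i,j}=\frac{T_j-T_i}{\bar m}-\frac{J_{i,j}}\ell.$$

**Lemma 11.** Suppose that $D$ is bounded, $\eta=\eta_n$ is expanding and $N=N_n\to\infty$. Then $\operatorname{Var}U_{0,N}\asymp N$, and $U_{0,N}/\operatorname{sd}(U_{0,N})$ converges in law to a standard normal variable.

*Proof.* Constants here may depend on the bound on $D$. We have $|\mathbf EU_{0,N}|\le C$ by Lemma 9, and $\operatorname{Var}U_{0,N}\le CN$ by (9).

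Given the crossing chain, $J_{0,N}$ is fixed and the variables $T_i-T_{i-1}$ are independent. Inserting a step and its reversal in $G$ shows that each of their conditional laws $\mu$ satisfies $\mu(a+2)\ge D^{-2}\mu(a)$. So no atom exceeds $(1+D^{-2})^{-1}$, and each conditional variance is at least $c$. Hence $\operatorname{Var}U_{0,N}\ge cN$.

Put $s=\lfloor N^{1/5}\rfloor$, $p=\lceil\log^2N\rceil$, $k=\lfloor N/s\rfloor$ and $B_a=U_{(a-1)s,\,as-p}$. Lemma 10 applies to $A_{i,j}=U_{is,js}-\sum_{a=i+1}^jB_a$, with $\kappa=Cp$. Thus
$$\operatorname{sd}\Big(U_{0,N}-\sum_{a=1}^kB_a\Big)\le Cp\sqrt k+Cs=o(\sqrt N).$$
By (5), replacing the $B_a$ by independent copies changes the variance of their sum by $o(1)$ and its characteristic function by $O(k\theta^p)=o(1)$. Finally, $|B_1|\le CT_s$, so $\|B_1\|_3\le Cs$. Since $ks^3=o(N^{3/2})$, Lyapunov's theorem applies. ∎

## 4. Typical starting vertices

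From now on assume (A) or (B).

### 4.1 Choice of scales

Since $\operatorname{vol}(D)\le(\Delta+1)^D$, both hypotheses give $\Lambda=o(\log n)$. Hence $M=n^{o(1)}$ and $N_0:=\log n/H\to\infty$. Set
$$r_0=\begin{cases}\lceil(\log n)^{1/3}\rceil&\text{if }D\le(\log n)^{1/4},\\ D&\text{otherwise.}\end{cases}$$
Under (A), or if $D\le(\log n)^{1/4}$, we have $r_0\log(\Delta+2)=o(\log n)$. In the remaining case, (B) gives $r_0=D=O(\bar m)$. Using (2), in all cases
$$D\le r_0=o(\bar mN_0),\qquad \gamma^2=o(N_0).$$

We choose deterministic $r,B,\omega,w$, and put $W=\bar mw$, so that
$$r_0\ll r\ll W,\qquad \log(MB)\ll\omega\ll Hw,\qquad \gamma\sqrt{N_0}=O(w),\qquad w\ll N_0,\tag{10}$$
and so that the following holds.

> **(C)** For all $\eta$ and $x$ there is a set of at most $B$ vertices that contains $X_0,\dots,X_r$ with $\mathbf P_x$-probability $1-o(1)$, uniformly.

For Theorem 2, take $r=\lceil(\log n)^{0.4}\rceil$, $B=(\Delta+2)^r$, $\omega=(\log n)^{0.45}$ and $w=\sqrt{\log n}$.

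For Theorem 1, take $r=\lambda r_0$, with integers $\lambda\to\infty$ slowly. Under (A), or if $D\le(\log n)^{1/4}$, take $B=(\Delta+2)^r$. Otherwise each step is a crossing with probability $O(1/D)$, so there are at most $\lambda^2$ crossings by time $r$ with probability $1-o(1)$. We may then take $B=(\lambda^2+1)e^{\lambda(\lambda^2+1)\Lambda}$.

If $\lambda$ grows slowly enough, then $B=n^{o(1)}$ and $r=o(\bar mN_0)$. Now choose $\log(MB)\ll\omega\ll\log n$, and let $w/N_0\to0$ slowly enough for (10).

### 4.2 The distance from a typical vertex

Put $N=\lfloor\log n/\ell\rfloor\asymp N_0$. Fix a deterministic integer $N_1=O(N_0)$ with $N_1\ge2N$ for all $\eta$. Let $\bar d(t)=n^{-1}\sum_xd_x(t)$. Call $\eta$ *good* if it is expanding and
$$\operatorname{col}_\eta(N_1)\le N_1^5/n,\qquad \max_{t\le M^2}|\bar d(t)-\mathbb E\bar d(t)|\le n^{-1/4}.$$

Whp $\eta$ is good. The collision condition follows from Lemma 6 and Markov's inequality. For the last condition, note that $\pi$ does not depend on $\eta$. The walks for two matchings can be coupled until they cross from a vertex where the matchings differ. So Lemma 7 applies with $\iota_v=\mathbf P(X\text{ visits }v\text{ by time }M^2)$. Reversibility gives
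$$\sum_yP^t(y,v)\le D,\tag{11}$$
and hence $\sum_v\iota_v^2\le n^{-1+o(1)}$. A union bound over $t\le M^2$ finishes the verification.

Define
$$t_\eta=\frac{\bar m\log n}\ell,\qquad \Theta=t_\eta+\bar mU_{\lceil\log N\rceil,N},\qquad \Psi_\eta(t)=\mathbf P(\Theta>t).$$
For lower bounds we use
$$e_x(t)=\max_{|A|\le ne^{-\omega}}\mathbf P_x\big(X\text{ visits }A\text{ during }[t,M^2]\big).$$
Comparison with the stationary walk gives, for every set $A$,
$$\mathbf P_x\big(X\text{ visits }A\text{ during }[t,t']\big)\le d_x(t)+(t'+1)D|A|/n.\tag{12}$$
In particular $e_x(t)\le d_x(t)+o(1)$.

**Proposition 12.** For fixed $\delta>0$, uniformly over good $\eta$ and $0\le t\le M^2$,
$$\frac1n\sum_x\Big[\big(d_x(t)-\Psi_\eta(t-\delta W)\big)_++\big(\Psi_\eta(t+\delta W)-e_x(t)\big)_+\Big]\to0.$$

*Proof.* Put $\alpha=\delta/4$ and $K=\lfloor\alpha w\rfloor$. By (10), $\gamma\sqrt w=o(w)$. So (9) gives, for each fixed integer $j$,
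$$J_{0,N+jK}=J_{0,N}+jK\ell+o_{\mathbf P}(\ell w),\qquad T_{N+jK}=T_N+jK\bar m+o_{\mathbf P}(W).$$
It also gives
$$\Theta=T_N+\frac{\bar m}\ell(\log n-J_{0,N})+o_{\mathbf P}(W).$$
Let $j$ be the nearest integer to $(\log n-J_{0,N})/(K\ell)$. By (9) and (10), this random integer is tight, so the estimates above apply to it. Put $k=N+jK$. With probability $1-o(1)$ we have $K\le k\le2N-2K$ and
$$\begin{gathered}J_{0,k-K}\le\log n-2\omega,\qquad J_{0,k+K}\ge\log n+2\omega,\\ \Theta-3\alpha W\le T_{k-K}\le T_{k+2K}\le\min\{\Theta+3\alpha W,\ M^2\}.\end{gathered}\tag{13}$$
For the bound by $M^2$ we used $\mathbf ET_{2N}=O(M)$. Below, $\operatorname{err}_x$ denotes nonnegative terms whose average over $x$ tends to $0$.

*Lower bound.* Let $A$ be the set of labels of the $\rho$-ball of radius $\log n-2\omega$ around a lift of $x$. By (6), $|A|\le ne^{-\omega}$. On (13), the walk is in $A$ at time $T_{k-K}$. Hence
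$$e_x(t)\ge\mathbf P_x(\Theta>t+\delta W)-\operatorname{err}_x.$$

*Upper bound.* Let $\mathcal T$ be the first index $i$ with $J_{0,i}\ge\log n+2\omega$. It is almost surely finite, by transience and because $\rho$-balls are finite. By (6), every atom of $\tilde Y_{\mathcal T}$ is at most $1/n$. Put $\mu_x(y)=\mathbf P_x(Y_{\mathcal T}=y,\ \mathcal T\le N_1)$.

If two independent walks stop at the same label, then either their lifts stop at the same vertex or there is a collision. Therefore
$$\frac1n\sum_x\|\mu_x\|^2\le\frac{1+N_1^5}n.$$
By Lemma 4(a) and Cauchy–Schwarz, the average over $x$ of $\sum_y|\mu_xQ^K(y)-\mu_x(V)/n|$ is at most $\theta^{K-1}\sqrt{1+N_1^5}$. This tends to $0$, since $K\gg\log N_0$. On (13) we have $\mathcal T\le k+K\le N_1$. So the stopping time $\tau=T_{\mathcal T+K}$ satisfies
$$\|\mathbf P_x(X_\tau\in\cdot)-u\|_{\rm TV}\le\operatorname{err}_x.$$
Also $\tau\le\Theta+3\alpha W$ on (13). Apply the strong Markov property and Lemma 5 to $f=1_A-\pi(A)$, for arbitrary $A\subset V$. This gives
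$$d_x(t)\le\mathbf P_x(\tau>t-\alpha W)+C\sqrt{D/(\alpha W)}+\operatorname{err}_x\le\mathbf P_x(\Theta>t-\delta W)+\operatorname{err}_x.$$

Finally, $\Theta$ depends only on the path after $\lceil\log N\rceil$ crossings. By Lemma 4(a), the average over $x$ of $|\mathbf P_x(\Theta>s)-\Psi_\eta(s)|$ tends to $0$, uniformly in $s$. ∎

### 4.3 Deterministic centring

For good $\eta$ and $0\le t\le M^2$, the proposition gives
$$\Psi_\eta(t+\delta W)-o(1)\le\mathbb E\bar d(t)\le\Psi_\eta(t-\delta W)+o(1).\tag{14}$$
For each large $n$, fix one good matching $\eta_*$. Set $\Psi=\Psi_{\eta_*}$ and $t_n=t_{\eta_*}$. These are deterministic, $t_n\asymp\bar m\log n/H$, and $W\ll t_n=O(M)$.

Fix $\delta\in(0,1)$ and a deterministic sequence of times $t\in[t_n/2,2t_n]$. Define
$$\phi(x,\eta)=\max\big\{0,\ d_x(t)-\Psi(t-3\delta W),\ \Psi(t+3\delta W)-e_x(t)\big\}.$$
Proposition 12, together with (14) for both $\eta$ and $\eta_*$ at times $t\pm2\delta W$, gives
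$$\frac1n\sum_x\mathbb E\phi(x,\eta)\to0.\tag{15}$$
Coupling the walks for two matchings gives
$$|\phi(x,\eta)-\phi(x,\eta')|\le\mathbf P_x^\eta\big(\text{by time }M^2,\ X\text{ crosses from some }v\text{ with }\eta(v)\ne\eta'(v)\big).\tag{16}$$

## 5. Every starting vertex

We show that the walk quickly reaches a vertex where $\phi$ is small, wherever it starts. Such a reduction also appears in [BLP, HSS]. Here it must take only slightly more than $r_0$ steps. The spectral gap alone would cost an extra logarithmic factor, which the next lemma removes.

**Lemma 13.** There are $c_0,C_0>0$ such that whp, for all $x\in V$ and all $S\subset V$ with $|S|\le M^{10}$,
$$\mathbf P_x\big(\exists k\ge1:\ T_k\le C_0r_0,\ Y_k\notin S\big)\ge c_0.$$

*Proof.* Assume that $\eta$ is expanding. For $q_0=\lceil\log^2M\rceil$, Lemma 4(a) gives
$$\max_yQ^{q_0}(y,S)\le M^{10}(n^{-1}+\theta^{q_0-1})=o(1).\tag{17}$$
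If $D\le(\log n)^{1/4}$, then $\mathbf E_xT_{q_0}\le Dq_0=o(r_0)$, and we are done.

Suppose that $D>(\log n)^{1/4}$, so that $|S|\le D^{50}$. Call $v$ *heavy* if $\deg_G(v)/\varepsilon\ge\sqrt D$. By (1), a heavy vertex satisfies $\max_zR(v,z)\le2D^{-1/8}$. Under (B), every vertex is heavy and we put $q=1$. Under (A), we have $D\le\log n$ and we put $q=q_0$. Let $p=511q$. In either case $D^p=n^{o(1)}$ and $p=o(\sqrt D)$.

*Step 1: each label has few relevant lifts.* Let $\Gamma$ be the deterministic graph joining $y$ and $z$ when $R(y,z)\ge D^{-51}$. Its degrees are at most $D^{51}$. A crossing path is *tame* if it has at most $p$ crossings and $R(Y_{i-1},Z_i)\ge D^{-51}$ for each of them. We claim that whp, for all $x$ and $y$, the lifts from a fixed $\tilde x$ of tame paths from $x$ to $y$ have at most $2p+1$ different endpoints.

Explore the ball of radius $2p$ around $x$ in $\Gamma\cup\eta$ in breadth first order. For each vertex $z$ of the ball that is not yet matched, expose $\eta(z)$. Call $x$ and these values $\eta(z)$ *centres*. A centre is *exceptional* if it is within $\Gamma$-distance $8p+2$ of an earlier centre.

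There are $n^{o(1)}$ centres, and each is exceptional with conditional probability at most $n^{-1+o(1)}$. So whp, for every $x$, at most one centre is exceptional.

Merge two centres into one class if their $\Gamma$-distance is at most $4p+1$. At most one pair is merged, since two such pairs would produce two exceptional centres. Each vertex of the ball is within $\Gamma$-distance $2p$ of a centre, and we assign it to that centre's class. This is well defined, and $\Gamma$-neighbours in the ball have the same class.

The exposed matching edges make the classes into a connected multigraph with no more edges than vertices. It therefore has at most one cycle. A tame path gives a walk of length at most $p$ in this multigraph. The endpoint of its lift is determined by $y$ and by this walk with backtracks cancelled. A non-backtracking walk with given endpoints is determined by its net number of traversals of a fixed edge of the cycle, if there is one. This proves the claim.

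Let $\tilde S$ be the set of endpoints of lifted tame paths from $\tilde x$ whose labels are in $S$. Then $|\tilde S|\le(2p+1)D^{50}\le D^{51}$.

*Step 2: leaving $\tilde S$.* Run the lifted walk in at most $511$ stages. The first starts at $\tilde x$, with $\mathcal C=\tilde G$. Each later stage starts at the entrance of a cone $\mathcal C$ not containing $\tilde x$.

In a stage, wait until the walk is at a heavy vertex or has made $q$ crossings. If it has made $q$ crossings, stop the whole procedure. Otherwise continue until the next crossing, which enters a cone $\mathcal C'$. This is the cone for the next stage. The stage *succeeds* if all of the following hold.

1. The walk stays in $\mathcal C$ during the stage.
2. The stage takes at most $5D$ steps.
3. If the procedure stops, the current label is outside $S$. Otherwise $\tilde x\notin\mathcal C'$ and $|\tilde S\cap\mathcal C'|\le D^{-1/10}|\tilde S\cap\mathcal C|$.

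Condition 1 has probability at least $1/6$.

The initial wait has mean at most $q(1+\sqrt D)=o(D)$. The wait for the next crossing exceeds $4D$ with probability at most $e^{-4}$. So condition 2 fails with probability at most $e^{-4}+o(1)$.

Stopping at a label in $S$ has probability $o(1)$ by (17) under (A), and is impossible under (B). For a copy inside $\mathcal C$, the cones attached to it and directed away from $\tilde x$ are disjoint subsets of $\mathcal C$. So at most $D^{1/10}+1$ of its bridges violate condition 3. From a heavy vertex, the next crossing uses one of them with probability at most $2D^{-1/8}(D^{1/10}+1)=o(1)$.

Each stage thus succeeds with conditional probability at least $1/6-e^{-4}-o(1)>1/7$. With probability at least $7^{-511}$, all stages performed succeed. In that case, by time $2555D$, either the procedure has stopped outside $S$, or the walk has entered a cone disjoint from $\tilde S$ using at most $p$ crossings.

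In the second case, the current label is outside $S$ or the path is not tame. The probability that some $i\le p$ has both $Y_i\in S$ and $R(Y_{i-1},Z_i)<D^{-51}$ is at most $p|S|D^{-51}=o(1)$. The lemma follows. ∎

**Proposition 14.** Whp, uniformly in $x$, the walk from $x$ visits $\{y:\phi(y,\eta)<\delta\}$ by time $r$ with probability $1-o(1)$.

*Proof.* Let $K$ be a large constant depending on $\delta$. Put $r_1=C_0r_0$ and $r_2=100KD$. We show that whp, from every $x$, the set is visited by time $r_1+r_2$ with probability at least $c_0/8$. Since $r\gg r_0\ge D$, the Markov property then proves the proposition. Define
$$\psi(y,\eta)=\mathbf E_y\big[(1-\phi(Y_K,\eta)/\delta)_+;\ T_K\le r_2\big].$$

*Exploration.* Fix $x$. Let $S$ be the set of endpoints of the matching edges exposed so far, initially empty. For $z\notin S$, let $\nu(z)$ be the $\mathbf P_x$-probability that the first crossing from outside $S$ starts at $z$ and ends by time $r_1$. This depends only on the exposed edges. While some $z$ has $\nu(z)>M^{-8}$, expose $\eta(z)$ for the least such $z$, and update $S$ and $\nu$.

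The walk crosses from each selected vertex by time $r_1$ with probability more than $M^{-8}$. So at most $r_1M^8$ vertices are selected. At the end,
$$|S|\le M^{10},\qquad \max_z\nu(z)\le M^{-8},$$
and the matching on $V\setminus S$ is conditionally uniform. On the event of Lemma 13, $\nu(V)\ge c_0$. The probability that we want to bound is at least
$$\Xi(\eta)=\sum_{z\notin S}\nu(z)\,\psi(\eta(z),\eta).$$

*Conditional mean.* Condition on the exploration and fix $z\notin S$. Take an unconditioned uniform matching $\eta_0$ and an independent uniform $y\in V\setminus(S\cup\{z\})$. Force the exposed pairs into $\eta_0$ one at a time, and then the pair $\{z,y\}$. To force an absent pair $\{a,b\}$, replace $\{a,a'\},\{b,b'\}$ by $\{a,b\},\{a',b'\}$.

The resulting matching $\eta$ has the required conditional law, and $\eta(z)=y$. It agrees with $\eta_0$ outside $S^+\cup\eta_0(S^+)$, where $S^+=S\cup\{z,y\}$. Call a crossing from this set *altered*.

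Run the walk for $\eta_0$ from $y$, for $K+M^2$ crossings, and average over $\eta_0$ and $y$. Up to an error $o(1)$ we may take $y$ uniform on $V$. Then each $Z_i$ and each $Y_i$ is uniform given $\eta_0$. So the probability of crossing an edge that meets $S\cup\{z\}$ is $o(1)$.

By Lemma 6, except with probability $o(1)$, the edge at $y$ is crossed only when the lifted walk crosses the bridge at $\tilde Y_0$. Lemmas 3 and 4(b) now give two bounds.

- With probability at least $1/6-o(1)$, none of the first $K$ crossings is altered.
- With probability at most $C\theta^K+o(1)$, one of the next $M^2$ crossings is altered.

By (15), (16) and the second bound, the mean of $\phi(Y_K,\eta)$ for this walk is at most $C\theta^K+o(1)$. Also $T_K>r_2$ has probability at most $1/100$. The walks for $\eta_0$ and $\eta$ can be coupled until the first altered crossing. So the conditional mean of $\psi(\eta(z),\eta)$ is at least
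$$\frac16-\frac1{100}-\frac{C\theta^K}\delta-o(1)\ge\frac17,$$
provided $K$ is large enough. Hence the conditional mean of $\Xi$ is at least $\nu(V)/7$.

*Concentration.* By (16) and coupling, Lemma 7 applies to $\Xi$, as a function of the matching on $V\setminus S$, with
$$\iota_v=\nu(v)+\frac2\delta\sum_z\nu(z)\,\mathbf P_{\eta(z)}(X\text{ visits }v\text{ by time }2M^2).$$
By (11), $\max_v\iota_v\le CM^{-5}/\delta$. Also $\sum_v\iota_v\le CM^2/\delta$. So $\sum_v\iota_v^2\le CM^{-3}/\delta^2$, and
$$\mathbb P\big(\Xi<\nu(V)/7-c_0/56\big)\le Ce^{-c\delta^2M^3}=o(1/n),$$
since $M\ge\log n$. A union bound over $x$, together with Lemma 13, gives $\Xi\ge c_0/8$ for every $x$, whp. ∎

## 6. Conclusion of the proofs

Work on the event of Proposition 14. The strong Markov property and the monotonicity of $d_y$ give
$$\max_xd_x(t+r)\le\Psi(t-3\delta W)+\delta+o(1).\tag{18}$$

For the lower bound, fix $x$. For each $y$ in the set given by (C), choose a set $A_y$ attaining $e_y(t)$. Their union $A$ has at most $Bne^{-\omega}$ vertices. By Proposition 14 and (C), the walk from $x$ visits $A$ during $[t,M^2+r]$ with probability at least $\Psi(t+3\delta W)-\delta-o(1)$. By (10) and (12),
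$$\min_xd_x(t)\ge\Psi(t+3\delta W)-\delta-o(1).\tag{19}$$
Both bounds hold whp, for each fixed $\delta\in(0,1)$ and each deterministic sequence $t\in[t_n/2,2t_n]$.

**Proof of Theorem 1.** For the matching $\eta_*$, (9) gives $\|\Theta-t_n\|_2\le C\bar m\gamma\sqrt N=o(t_n)$. So $\Psi(at_n)$ tends to $1$ for $a<1$ and to $0$ for $a>1$. Since $r,W=o(t_n)$ and $\delta$ is arbitrary, (18), (19) and monotonicity prove the theorem. ∎

**Proof of Theorem 2.** Put $\sigma_n=\bar m\operatorname{sd}(U_{0,N})$, computed for $\eta_*$. By Lemma 11, $\sigma_n\asymp W\asymp\sqrt{\log n}$. By (9),
$$\|U_{0,N}-U_{\lceil\log N\rceil,N}\|_2=o(\sqrt N).$$
So Lemma 11 gives $\Psi(t_n+a\sigma_n)\to\Phi(-a)$ for every real $a$. Since $r=o(\sigma_n)$ and $\delta$ is arbitrary, (18) and (19) give
$$\max_x|d_x(t_n+a\sigma_n)-\Phi(-a)|\to0\qquad\text{in probability.}$$
Monotonicity of $d_x$ and continuity of $\Phi$ make the convergence uniform in time. ∎

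**Optimality of the degree bound.** Fix $a>0$, and let $\varepsilon=1$ and $\Delta=\lfloor a\log n/\log\log n\rfloor$. Let $G$ be the disjoint union of $K_{\Delta+1}$ and a $\Delta$-regular graph whose nontrivial adjacency eigenvalues are $O(\sqrt\Delta)$ in absolute value. A uniform random $\Delta$-regular graph has this property with high probability [CGJ].

By Weyl's inequalities, $P$ has eigenvalues $1$ and $\lambda_2\ge1-2/(\Delta+1)$, and all its other eigenvalues are $O(\Delta^{-1/2})$. Whp $\lambda_2<1$, by Lemma 4. The other eigenvalues contribute $o(1)$ to the total variation distance from time $t_0=C\log n/\log\Delta=O(\Delta)$ on. Hence
$$d_x(t_0+s)\le\lambda_2^s+o(1)\qquad\text{for all }x\text{ and }s.$$
The mixing time is therefore $O(1/(1-\lambda_2))$. Since $\max_xd_x(t)\ge\lambda_2^t/2$ for all $t$, there is no cutoff.
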